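\documentclass[twoside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ov}{\check{\mathcal O}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
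\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Non-integral local systems and $p$-adic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Cp$-local system $L$ on a variety over $\Cp$ defines a $v$-vector bundle $L\otimes\Ov$. Call such bundles flat. When $L$ has an integral model, $L\otimes\Ov$ is semistable on every proper curve. We prove that without this hypothesis every vector bundle on every projective variety is a direct summand of a flat vector bundle. On smooth varieties the result extends to all nilpotent Higgs bundles. Up to flat summands, a vector bundle is determined by its class in $K_0$. In particular, a vector bundle on a curve is stably flat exactly when its degree is zero, and a $v$-vector bundle on a flag variety exactly when its Chern classes vanish. The obstruction of Weil and Atiyah, which is present over the complex numbers and for coefficients in any finite extension of $\Q_p$, thus disappears for coefficients in $\Cp$. \textbf{2020 MSC:} 14G45, 14G22, 14J60.
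\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper is concerned with the question of which vector bundles on a $p$-adic variety come from local systems. Let $X$ be a projective variety over $\Cp$ and let $\Ov$ be the structure sheaf of its $v$-site. We call a $v$-bundle \emph{flat} if it is isomorphic to $L\otimes_{\Cp}\Ov$ for some $\Cp$-local system $L$, and we call a vector bundle flat if its pullback to the $v$-site is. For smooth $X$, the $p$-adic Simpson correspondence of Faltings \cite{Fa} and Heuer \cite{He2} identifies $v$-bundles with Higgs bundles, and vector bundles are those with zero Higgs field.

Our starting point is the work of Mann and Werner \cite{MW}, who consider the category $\mathrm{Loc}_{\Cp}(X)$ of all $\Cp$-local systems and its subcategory $\mathrm{ILoc}_{\Cp}(X)$ of local systems with an integral model. Building on Deninger--Werner \cite{DW1,DW2} and W\"urthen \cite{Wu}, they show that $L\mapsto L\otimes\Ov$ is fully faithful on $\mathrm{ILoc}_{\Cp}(X)$, and they describe its image by a condition modulo all $p^n$. On a curve this image consists of semistable Higgs bundles of degree zero (see \cite{Fa,Xu,HX}), and Faltings asked whether it contains all of them. This is true in rank one \cite{He1}. Xu and Zhu \cite{XZ} recently treated rank two bundles with non-zero nilpotent Higgs field, for a suitable lift of the curve. See also \cite[Remark 4.0.3]{Bh}.

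Much less is known about the image of the whole category $\mathrm{Loc}_{\Cp}(X)$. Local systems without an integral model exist already on $\PP^1$, by the work of Gross--Hopkins \cite{GH} and de Jong \cite{dJ}, and Howe \cite{Ho} has shown that there are very many. These examples have non-zero Higgs field. Complex geometry suggests what to expect for vector bundles. By the theorem of Weil and Atiyah \cite{We,At}, a bundle on a compact Riemann surface comes from a local system if and only if each of its direct summands has degree zero. The same condition is necessary for local systems with coefficients in a finite extension of $\Q_p$ (Proposition \ref{prop:finite}). Our main result says that for coefficients in $\Cp$ there is no condition on the summands at all (see Theorem \ref{thm:summand}).

\begin{theorem}\label{intro:summand}
Let $X$ be a projective variety over $\Cp$.
\begin{enumerate}[(i)]
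\item Every vector bundle on $X$ is a direct summand of a flat vector bundle.
\item If $X$ is smooth, every $v$-bundle with nilpotent Higgs field is a direct summand of a flat $v$-bundle.
\end{enumerate}
\end{theorem}

This follows from a more precise construction (see Theorem \ref{thm:graded} for a general version).

\begin{theorem}\label{intro:graded}
Let $E$ be the graded bundle associated with a filtration of $\cO_X^N$ by subbundles. Then $E^{\oplus m}$ is flat for all sufficiently large $m$.
\end{theorem}

For example, $(\cO(1)\oplus\cO(-1))^{\oplus m}$ is flat on $\PP^1$. For fixed $m$ and any $\varepsilon>0$, the local system can be chosen so that its transition matrices on a fixed cover have norm at most $1+\varepsilon$. Semistability is therefore lost as soon as integrality is relaxed by an arbitrarily small amount.

Call two $v$-bundles $V,V'$ \emph{stably equivalent} if $V\oplus G\cong V'\oplus G'$ for some flat $G,G'$, and call $V$ \emph{stably flat} if it is stably equivalent to zero. On a Riemann surface, stably flat bundles are flat by Weil's criterion. In the $p$-adic case we obtain the following counterpart of that criterion (see Theorems \ref{thm:K0} and \ref{thm:criterion}).

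\begin{theorem}\label{intro:stable}
\begin{enumerate}[(i)]
\item Vector bundles on a projective variety $X$ with the same class in $K_0(X)$ are stably equivalent.
\item On a smooth projective curve, a vector bundle, or more generally a $v$-bundle with nilpotent Higgs field, is stably flat if and only if it has degree zero.
\item On a flag variety or a smooth projective toric variety, a $v$-bundle is stably flat if and only if its rational Chern classes vanish.
\end{enumerate}
\end{theorem}

These results describe flat bundles up to summands. They do not decide whether a given bundle of degree zero is itself flat, and they do not answer Faltings' question, which concerns integral local systems.

The idea behind Theorem \ref{intro:graded} is the following. Local systems are families of trivial bundles on a Fargues--Fontaine curve, and $L\otimes\Ov$ is the fiber of the family at a distinguished point, where Fontaine's element $\xi$ vanishes. A two-step filtration and a factorization $\xi=ab$ define a modification of a constant family, as in Simpson's treatment of $\lambda$-connections \cite{Si}. In the fiber of the modified family, the extension class is multiplied by the value of $a$, and a Higgs field appears which is proportional to the value of $b$. To obtain the graded bundle with zero Higgs field, both $a$ and $b$ must vanish at the point. This is impossible for coefficients in a finite extension of $\Q_p$, because $\xi$ then has a simple zero. For coefficients in $\Cp$ the curve is perfectoid, and we show that such a factorization exists with \emph{matrices} $a,b$. It remains to make the modified family trivial on all fibers. We arrange that the modification is very close to one with coefficients in $\mathbb F_p((z))$, where a dimension count applies.

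Several steps adapt known ideas. The use of generalized Clifford algebras for matrix factorizations is taken from Backelin and Herzog \cite{BH}. The dimension count is modelled on that of Caraiani and Scholze for Newton strata \cite[\S4.2]{CS}, in the equal characteristic setting of Hartl and Pink \cite{HP,Ha}. Approximating $\mathbb F_p((z))$ by highly ramified extensions of $\Q_p$ goes back to Krasner and Deligne \cite{De}, and Li-Huerta \cite{LH} applied it to Fargues--Fontaine curves.

Section 1 introduces the period rings and compares their two versions. Section 2 constructs the matrix factorizations, and Section 3 contains the argument in equal characteristic. They are combined in Section 4, where we build the local systems. Section 5 deduces the results on projective varieties, and Section 6 treats Chern classes, curves and flag varieties.

\medskip
\textbf{Notation and conventions.} Let $F=\Cp^\flat$, fix $\varpi\in F$ with $\varpi^\sharp=p$, and put $p^\alpha=(\varpi^\alpha)^\sharp$ for $\alpha\in\Z[1/p]$. We normalize $|p|=|\varpi|=1/p$. Varieties are integral and are regarded as diamonds when convenient. Sheaves are $v$-sheaves, described by their values on affinoid perfectoid spaces. Local systems are as in \cite[Section 3]{MW}. A $v$-bundle is a locally free $\Ov$-module of finite constant rank, and a subbundle is a sub-$v$-bundle whose quotient is again a $v$-bundle. The norm of a matrix is the maximum of the norms of its entries.

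\section{Some Background on Period Rings}

We describe bundles on the Fargues--Fontaine curve by gluing the two ends of a closed annulus. In this section we set up this description with coefficients in $\Cp$ and in $\mathbb F_p((z))$, and compare the two.

Fix $\rho=3/4$, so that $\rho<1<p\rho$. Let $S=\Spa(A,A^+)$ be an affinoid perfectoid space over $\Cp$ and let $|\cdot|$ be the spectral norm on $A^\flat$. For $a\in A^\flat$ put
\[
\|a\|=\max(|a|^\rho,|a|^{p\rho}),\qquad \|a\|_0=|a|^\rho .
\]
Let $B(S)$ and $B_0(S)$ be the completions of $W(A^{\flat+})[1/p[\varpi]]$ for the norms which send $\sum p^i[a_i]$ to $\max p^{-i}\|a_i\|$ and $\max p^{-i}\|a_i\|_0$. They are the $\Q_p$-Banach algebras of functions on the annulus $|p|^{p\rho}\le|[\varpi]|\le|p|^\rho$ and on the circle $|[\varpi]|=|p|^\rho$. Restriction and Frobenius are contractive homomorphisms $\iota,\varphi\colon B\to B_0$. We use the following standard facts (see \cite[\S5.1]{KL1} and \cite[\S II.1, Propositions II.2.1 and II.2.5]{FS}).
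\begin{enumerate}[(a)]
\item $B$ and $B_0$ are $v$-sheaves, and $\ker(\varphi-\iota)$ is the constant sheaf $\Q_p$.
\item The element $\xi=p-[\varpi]$ is a non-zero-divisor in $B(S)$ and generates the kernel of Fontaine's surjection $\theta\colon B(S)\to A$.
\end{enumerate}
If $(c_i)$ is a null sequence in $A^\flat$, then for either norm
\begin{equation}\label{eq:teich}
\Big\|\Big[\sum c_i\Big]-\sum[c_i]\Big\|\le p^{-1}\max\|c_i\|.
\end{equation}
Indeed, the difference lies in $p[\gamma]W(A^{\flat+})$ for every $\gamma\in F$ with $|\gamma|>\max|c_i|$.

\begin{definition}
Put $\BB=B\widehat\otimes_{\Q_p}\Cp$ and $\BB_0=B_0\widehat\otimes_{\Q_p}\Cp$, with the tensor product norms. We extend $\iota$, $\varphi$ and $\theta$ to $\Cp$-linear homomorphisms $\iota,\varphi\colon\BB\to\BB_0$ and $\theta\colon\BB\to\Ov$.
\end{definition}

As a $\Q_p$-Banach space, $\Cp$ is isomorphic to the space of null sequences, so $-\widehat\otimes_{\Q_p}\Cp$ preserves kernels. Hence $\BB$ and $\BB_0$ are sheaves, $\xi$ is a non-zero-divisor in $\BB$, and the kernel of $\varphi-\iota$ on $\BB$ is the constant sheaf $\Cp$.

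\begin{lemma}\label{lem:locsys}
Let $X$ be a diamond over $\Cp$, let $\cL\subseteq\BB^\nu$ be a subsheaf of $\BB$-modules on $X$, and let $\Phi\in\GL_\nu(\BB_0(\Spa\Cp))$. Suppose that on an affinoid perfectoid cover $S\to X$, the columns of a matrix $Q\in\Mat_\nu(\BB(S))$ form a basis of $\cL$, that $\iota(Q)$ is invertible, and that $\varphi(Q)=\Phi\,\iota(Q)$. Then
\[
L=\{v\in\cL\mid\varphi(v)=\Phi\,\iota(v)\}
\]
is a $\Cp$-local system with basis $Q$ over $S$, and $L\otimes_{\Cp}\Ov=\cL\otimes_{\BB,\theta}\Ov$.
\end{lemma}
\begin{proof}
Over $S$, a section $Qy$ of $\cL$ lies in $L$ if and only if $\varphi(y)=\iota(y)$. Thus $L|_S=Q\cdot\Cp^\nu$, and $L\otimes_{\Cp}\BB\to\cL$ is an isomorphism.
\end{proof}

It will be enough to solve the equation for $Q$ approximately.

\begin{lemma}\label{lem:perturb}
Let $S$ be strictly totally disconnected and let $G\in\Mat_\nu(\BB_0(S))$ satisfy $\|G-1\|_0<1$. Then there is $P\in\GL_\nu(\BB(S))$ with $\|P-1\|<1$ and $\varphi(P)=G\,\iota(P)$.
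\end{lemma}
\begin{proof}
For $a\in A^\flat$ choose $b\in A^\flat$ with $b^p-b=a$ as follows. If $|a|<1$, take $b=-\sum_{j\ge0}a^{p^j}$. If $|a|\ge1$, take any root. One exists because \'etale covers of $S$ split, and it satisfies $|b|\le|a|^{1/p}$. In both cases $\|b\|\le\|a\|_0$, and \eqref{eq:teich} gives $\|[b^p]-[b]-[a]\|_0\le p^{-1}\|a\|_0$.

Applying this to each term of $x=\sum p^i[a_i]$, we obtain $y\in B(S)$ with $\|y\|\le\|x\|_0$ and $\|\varphi(y)-\iota(y)-x\|_0\le p^{-1}\|x\|_0$. By density and iteration, every $x\in B_0(S)$ is of the form $\varphi(y)-\iota(y)$ with $\|y\|\le\|x\|_0$. By definition of the tensor product norm, the same holds for $x\in\BB_0(S)$ with the bound $\|y\|\le c\|x\|_0$, for any given $c>1$.

Write $G=1+x$, choose $c$ with $c\|x\|_0<1$, and solve $\varphi(y)-\iota(y)=x$ entrywise. Then
\[
G_1:=\varphi(1+y)^{-1}G\,\iota(1+y)=1+\varphi(1+y)^{-1}x\,\iota(y)
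\]
satisfies $c\|G_1-1\|_0\le(c\|x\|_0)^2$. Repeat with $G_1$. The product of the successive matrices $1+y$ converges to the required $P$.
\end{proof}

We turn to equal characteristic. For an affinoid perfectoid space $S$ over $F$, let $B'(S)$ and $B'_0(S)$ be the Banach algebras of series $\sum_{i\in\Z}a_iz^i$ with $a_i\in\cO(S)$ for which $p^{-i}\|a_i\|$, respectively $p^{-i}\|a_i\|_0$, tends to zero. The norm is the maximum of these numbers. Again there are maps $\iota,\varphi\colon B'\to B'_0$, where $\varphi$ raises the $a_i$ to the $p$-th power and fixes $z$. Since $\rho<1<p\rho$, both $\iota(z-\varpi)$ and $\varphi(z-\varpi)$ are units in $B'_0$.

For $S$ over $\Cp$ and $n\ge0$ put $\delta=p^{-n}$ and define
\[
\tau_n\colon B'(S^\flat)\to\BB(S),\qquad \sum a_iz^i\mapsto\sum[a_i^\delta]\otimes p^{i\delta}.
\]
The same formula defines $\tau_n\colon B'_0(S^\flat)\to\BB_0(S)$. These maps commute with $\iota$ and $\varphi$, and $\|\tau_n(x)\|\le\|x\|^\delta$.

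\begin{definition}
For sequences $(x_n)$, $(y_n)$ in a Banach algebra, defined for large $n$, we write $x_n\approx y_n$ if $\limsup\|x_n\|\le1$ and $\limsup\|x_n-y_n\|<1$.
\end{definition}

This is an equivalence relation on sequences with $\limsup\|x_n\|\le1$, compatible with sums and products.

\begin{lemma}\label{lem:tau}
Let $(x_n)$ and $(y_n)$ be bounded sequences of square matrices over $B'(S^\flat)$, or over $B'_0(S^\flat)$.
\begin{enumerate}[(i)]
\item We have $\tau_n(x_n+y_n)\approx\tau_n(x_n)+\tau_n(y_n)$ and $\tau_n(x_ny_n)\approx\tau_n(x_n)\tau_n(y_n)$.
\item If $y_n=x_n^{-1}$ and $\tilde x_n\approx\tau_n(x_n)$, then $\tilde x_n$ is invertible for large $n$, and $\tilde x_n^{-1}\approx\tau_n(y_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $a\mapsto a^\delta$ is a continuous ring automorphism of $A^\flat$. For scalars $x,y$, applying \eqref{eq:teich} to each coefficient of $x+y$ and of $xy$ bounds the two errors by $p^{-1}\max(\|x\|,\|y\|)^\delta$ and $p^{-1}(\|x\|\|y\|)^\delta$. As $\delta\to0$, this proves (i) for scalars, and hence for matrices. In (ii), both products of $\tilde x_n$ with $\tau_n(y_n)$ are $\approx1$, so they are inverted by the geometric series.
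\end{proof}

\section{Factorization on the Perfectoid Disc}

Let $R=\cO_{\Cp}\langle T^{1/p^\infty}\rangle$, and let $I\subseteq R$ be the kernel of the evaluation $T^\alpha\mapsto p^\alpha$. The assignment $T^\alpha\mapsto[\varpi^\alpha]$ defines a contractive $\cO_{\Cp}$-algebra map $R\to\BB(\Spa\Cp)$, under which $\xi=p-T$ and $\theta(I)=0$. The goal of this section is to factor suitable divisors of $\xi$ into matrices with entries in $I$.

It is easy to see that $I^2$ is dense in $I$. To obtain matrices of finite size we need the equality $I=I^2$ without closure. The statement is reminiscent of Cohen's factorization theorem \cite{Co}.

\begin{lemma}\label{lem:square}
Every $e\in I$ is a sum of two products of two elements of $I$.
\end{lemma}
\begin{proof}
Put $u^\alpha=((T^\flat-\varpi)^\alpha)^\sharp$, so that $u^{1/p^n}=\lim_j(T^{1/p^{n+j}}-p^{1/p^{n+j}})^{p^j}$. This element lies in $I$ and is congruent to $T^{1/p^n}-p^{1/p^n}$ modulo $p$. Hence $\cO_{\Cp}\langle u^{1/p^\infty}\rangle\to R$ is an isomorphism, as it is one modulo $p$, and $I$ consists of the series in $u$ without constant term.

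Let $N_n=n^2+n$. Sorting the monomials of $e$ by the size of their coefficients, write $e=\sum_{n\ge0}p^{N_n}e_n$, where $e_n\in I$ is a finite sum of monomials. Choose positive $\kappa_n\in\Z[1/p]$ such that $u^{2\kappa_n}$ divides $e_n$ and $2\kappa_{n+1}\le\kappa_n$. Then choose a decreasing sequence of positive $\alpha_n\in\Z[1/p]$ with $N_{n+1}\alpha_n\le\kappa_n$. By the contraction principle there is a unique sequence $(x_n)_{n\ge0}$ in $I$ with
\[
x_n=u^{\alpha_n}+\sum_{j\ge n}p^{j+1}u^{\alpha_n-\alpha_j}x_{j+2}.
\]
It satisfies $p^{n+1}x_{n+2}=x_n-u^{\alpha_n-\alpha_{n+1}}x_{n+1}$. By induction,
\begin{equation}\label{eq:two}
p^{n^2}x_n=a_nx_0+b_nx_1\qquad\text{for some }a_n,b_n\in R.
\end{equation}
Moreover $u^{\alpha_n}\in(x_n,p)$. Raising to the power $N_{n+1}$, we can write $u^{\kappa_n}=s_nx_n+p^{N_{n+1}}s'_n$ with $s_n,s'_n\in R$. Define $h_n\in R$ by
\[
u^{2\kappa_0}h_0=e_0,\qquad u^{2\kappa_{n+1}}h_{n+1}=e_{n+1}+p^{N_n}u^{\kappa_n}s'_nh_n ,
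\]
and put $r_n=u^{\kappa_n}s_nh_n\in I$. Then
\[
p^{N_n}u^{2\kappa_n}h_n=p^{N_n}r_nx_n+p^{N_{n+1}}\big(u^{2\kappa_{n+1}}h_{n+1}-e_{n+1}\big).
\]
Summing over $n$ gives $e=\sum p^{N_n}r_nx_n$. By \eqref{eq:two},
\[
e=x_0\sum_np^na_nr_n+x_1\sum_np^nb_nr_n,
\]
and both series converge in $I$.
\end{proof}

For $k\ge2$ put $\mu(k)=k^{2^{k-1}}$, and let $\zeta\in\Cp$ be a primitive $k$-th root of unity.

\begin{corollary}\label{cor:root}
If $\mu(k)$ divides $m$, then for every $e\in I$ there is $Y\in\Mat_m(I)$ with $Y^k=e\cdot1$.
\end{corollary}
\begin{proof}
By repeated use of Lemma \ref{lem:square}, $e$ is a sum of $2^{k-1}$ products of $k$ elements of $I$. Following \cite{BH}, we add one product at a time, starting from the zero matrix of size one.

Suppose that $Y^k=e'\cdot 1$ and let $y_1,\dots,y_k\in I$. On a free module with basis $(v_i)_{i\in\Z/k}$ define $\Delta v_i=\zeta^iv_i$ and $Y'v_i=y_iv_{i+1}$. Then $\Delta Y'=\zeta Y'\Delta$. Since the Gaussian binomial coefficients $\binom ki_\zeta$ vanish for $0<i<k$, we get
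\[
(Y\otimes\Delta+1\otimes Y')^k=(e'+y_1\cdots y_k)\cdot1 .
\]
This produces a matrix of size $\mu(k)$ with entries in $I$. Take a direct sum of copies of it.
\end{proof}

Fix a power $q\ge k$ of $p$. For $p^n\ge q$ and $\delta=p^{-n}$ put
\[
w_n=p^\delta-T^\delta,\qquad g_n=p^{q\delta}-T^{q\delta}.
\]
These are elements of $I$ dividing $\xi$, and $g_n\equiv w_n^q$ modulo $p$.

\begin{proposition}\label{prop:factor}
Suppose that $\mu(k)$ divides $m$. There are commuting matrices $\Xi_{n,1},\dots,\Xi_{n,k}\in\Mat_m(I)$ such that
\begin{enumerate}[(i)]
\item the product $\Xi_{n,1}\cdots\Xi_{n,k}$ is a scalar which divides $g_n$ in $R$;
\item $\Xi_{n,i}\approx w_n\cdot1$ for each $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\eta$ be a primitive $q$-th root of unity and choose $\pi\in\Cp$ with $\pi^k=1-\eta$, so that $|\pi|<1$. The element $f_n=\prod_{i=0}^{k-1}(p^\delta-\eta^iT^\delta)$ lies in $I$ and divides $g_n$. Moreover
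\[
w_n^k-f_n\in I\cap\pi^kR=\pi^kI .
\]
By Corollary \ref{cor:root} there is $Y_n\in\Mat_m(I)$ with $(\pi Y_n)^k=w_n^k-f_n$. The matrices $\Xi_{n,i}=w_n-\zeta^i\pi Y_n$ have product $f_n$. They satisfy (ii) because $\pi$ does not depend on $n$.
\end{proof}

\section{Local Systems in Equal Characteristic}

In this section we show that a family of modifications which depends on few parameters can be made trivial everywhere by a suitable constant gluing matrix.

For an affinoid perfectoid space $S$ over $F$, the Fargues--Fontaine curve $\mathcal X_S$ with coefficient field $\mathbb F_p((z))$ is obtained from the annulus $\Spa B'(S)$ by gluing its two ends along $\varphi$. A matrix $G\in\GL_\nu(B'_0(S))$ defines a vector bundle on $\mathcal X_S$, whose sections are the $v\in B'(S)^\nu$ with $\varphi(v)=G\,\iota(v)$. We need the following results, in which $K$ is a complete algebraically closed extension of $F$ (see \cite{HP} and \cite[Proposition II.2.5, Theorems II.2.14 and II.2.19]{FS}).
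\begin{enumerate}[(a)]
\item Every vector bundle on $\mathcal X_K$ is a direct sum of the stable bundles $\cO(\lambda)$, $\lambda\in\Q$, with unique multiplicities.
\item We have $H^0(\mathcal X_K,\cO)=\mathbb F_p((z))$. For $a/b>0$ in lowest terms, $H^0(\mathcal X_K,\cO(a/b))$ is in bijection with $\mathfrak m_K^{\times a}$, the product of $a$ copies of the maximal ideal, functorially in $K$.
\item For a bundle of degree zero on $\mathcal X_S$, the set of points of $S$ at which it is geometrically trivial is open. If this set is all of $S$, the bundle is trivial on a pro-\'etale cover of $S$.
\end{enumerate}

Put $w=z-\varpi$. The equation $w=0$ defines a point of degree one on $\mathcal X_K$ with completed local ring $K[[w]]$. Fix $\nu,D\ge1$ and a semistable bundle $\cE$ of rank $\nu$ and degree $D$ on $\mathcal X_F$. Since $B'(\Spa F)$ is a principal ideal domain, $\cE$ is defined by a matrix $\Phi_0$, which we fix. A lattice $\Lambda\subseteq K[[w]]^\nu$ of colength $D$ then defines a subsheaf $\cE_\Lambda\subseteq\cE_K$ of degree zero.

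The lattices with the same elementary divisors $(w^{\lambda_i})$ as $\Lambda$ are the $K$-points of a Schubert cell. This is a variety over $F$ of dimension $d(\Lambda)=\sum_{i<j}|\lambda_i-\lambda_j|$. Let $F(\Lambda)\subseteq K$ be the residue field of the point $\Lambda$. For a valued extension $F'$ of $F$, let $t(F')$ be the transcendence degree of the residue field of its valuation over that of $F$. It is unchanged by completion and by algebraic extensions, and $t(F'')\le t(F')+\operatorname{trdeg}(F''/F')$ for $F'\subseteq F''$.

\begin{lemma}\label{lem:dimension}
If $\cE_\Lambda$ is not trivial, then $t(F(\Lambda))\le d(\Lambda)-\nu$.
\end{lemma}
\begin{proof}
Let $K_1\subseteq K$ be the completed algebraic closure of $F(\Lambda)$. By (a) there are a bundle $\cG$ on $\mathcal X_F$ and an injection $\alpha\colon\cG_{K_1}\to\cE_{K_1}$ with image $\cE_\Lambda$. As $\cG$ is non-trivial of degree zero, $\cG=\cG_+\oplus\cG_-$, where $\cG_+\ne0$ has positive slopes and $\cG_-$ has non-positive slopes. The bundle $\mathcal Hom(\cG_-,\cG_+)$ has positive slopes and degree $\nu\deg\cG_+\ge\nu$. By (b), its sections have at least $\nu$ free coordinates in the maximal ideal. Hence over some complete algebraically closed $K_2\supseteq K_1$ it has a section $s$ with $\nu$ coordinates of the form $\varpi c_i$, where $|c_i|=1$ and the residues of the $c_i$ are algebraically independent over the residue field of $K_1$.

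The map $\alpha'=\alpha\circ(1+s)\colon\cG_{K_2}\to\cE_{K_2}$ also has image $\cE_\Lambda$. Trivialize the completed stalk of $\cG$ at $w=0$ over $F$ and put $\Lambda'=\alpha'^{-1}(K_2[[w]]^\nu)\subseteq K_2((w))^\nu$. The elementary divisors of $\Lambda'$ are inverse to those of $\Lambda$. So the completed algebraic closure $K_3\subseteq K_2$ of $F(\Lambda')$ satisfies $t(K_3)\le d(\Lambda')=d(\Lambda)$.

Let $\cG'\supseteq\cG_{K_3}$ be the modification defined by $\Lambda'$. Then $\alpha'$ extends to an isomorphism $\cG'_{K_2}\to\cE_{K_2}$. By (a), $\cG'\cong\cE_{K_3}$, so $\mathcal Hom(\cG',\cE_{K_3})$ is trivial. By (b), $\alpha'$ is therefore defined over $K_3$. Then so is its image, which gives $K_1\subseteq K_3$. Hence $\alpha$, and with it $s$, is defined over $K_3$. This shows $t(K_3)\ge t(K_1)+\nu$, as required.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $Z$ be an affinoid subdomain of affine $d$-space over $F$. Let $M\in\Mat_\nu(F[x_1,\dots,x_d,z])$ be a matrix whose determinant is the product of a power $w^D$ and an element of $F[x_1,\dots,x_d]$ which is invertible on $Z$. Assume that $\nu>d$. Then there are $\Phi'\in\GL_\nu(B'_0(\Spa F))$, a pro-\'etale cover $\tilde Z\to Z^{\mathrm{perf}}$ with $\tilde Z$ affinoid, and $P\in\GL_\nu(B'(\tilde Z))$ such that
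\[
\varphi(MP)=\Phi'\,\iota(MP).
\]
\end{proposition}
\begin{proof}
If $D=0$, take $P=M^{-1}$ and $\Phi'=1$. Otherwise choose $\cE$ and $\Phi_0$ as above. Let $H$ be the smooth connected affine group over $\mathbb F_p$ with $H(A)=\SL_\nu(A[w]/w^D)$. It acts transitively on each Schubert cell of lattices of colength $D$. Let $H^+$ be the generic fiber of the formal completion of $H_{\cO_F}$. The lattices $\Lambda(g,x)=gM(x)K[[w]]^\nu$ define a family of bundles $\cE_{\Lambda(g,x)}$ over the perfection of the affinoid $H^+\times Z$.

Let $(g,x)$ be a $K$-valued point for which $g$ lies over the Gauss point of $H^+$, so that $t(F(g))=\dim H$. Put $\Lambda=\Lambda(g,x)$. The elements of $H$ which carry $M(x)K[[w]]^\nu$ to $\Lambda$ form a scheme of dimension $\dim H-d(\Lambda)$ over $F(x,\Lambda)$, and $g$ is one of its points. Thus
\[
\dim H\le t(F(g,x))\le t(F(\Lambda))+d+\dim H-d(\Lambda).
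\]
Since $d<\nu$, Lemma \ref{lem:dimension} shows that $\cE_\Lambda$ is trivial.

By (c), the set of points at which $\cE_{\Lambda(g,x)}$ is non-trivial is closed. Membership in it depends only on the completed residue field, so it defines a closed, hence compact, subset of the Berkovich space of $H^+\times Z$. Its projection to the Berkovich space of $H^+$ is compact and misses the Gauss point. As $F$-points are dense, it also misses some $g\in H(\cO_F)$.

Write $g$ as a product of elementary matrices and lift it to $\SL_\nu(F[z])$. Then $\varphi(gM)^{-1}\Phi_0\,\iota(gM)$ defines a bundle over $Z^{\mathrm{perf}}$ which is trivial at all geometric points. By (c) it has a basis $P$ of sections on a pro-\'etale cover $\tilde Z$, which can be taken affinoid by quasi-compactness. The claim holds with $\Phi'=\varphi(g)^{-1}\Phi_0\,\iota(g)$.
\end{proof}

\section{From Filtrations to Local Systems}

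Fix a spatial diamond $X$ over $\Cp$, for instance a projective variety. By \cite[Lemma 1.2]{MW} there is a quasi-pro-\'etale cover $S=\Spa(A,A^+)\to X$ by a w-contractible space. Thus $S$ is strictly totally disconnected, and every pro-\'etale cover of $S$ has a section. We now construct the local systems. We begin with an observation on bases.

\begin{lemma}\label{lem:basis}
Every filtration of $\Ov_S^N$ by subbundles is the image of a coordinate filtration under $\theta(h)$ for some $h\in\GL_N(W(A^{\flat+}))$.
\end{lemma}
\begin{proof}
All $v$-bundles on $S$ are analytic \cite[Theorem 3.5.8]{KL2}, so the filtration is a map from $S$ to a flag variety. The flag variety is covered by the generic fibers of formal charts over $\cO_{\Cp}$ on which the projection from $\GL_N$ has a section. Open covers of $S$ split, so we obtain a matrix in $\GL_N(A^+)$. Any lift of it to $W(A^{\flat+})$ is invertible, because this ring is complete along $\ker\theta$.
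\end{proof}

The following bundles will allow us to treat non-zero Higgs fields. For vector bundles, only the case $j=0$ of the theorem below is needed.

\begin{definition}
Let $U\subseteq\Ov^l$ be a subbundle on $X$, and let $\Lambda\subseteq B^l$ be its preimage under $\theta$. We put $H_U=\Lambda/\xi\Lambda$. This is a $v$-bundle, and an extension of $U$ by $\Ov^l/U$.
\end{definition}

\begin{theorem}\label{thm:graded}
Let $V=(H_U^{\otimes j})^{\oplus b}$ with $j\ge0$ and $b\ge1$, and let
\[
0=V_{-1}\subseteq V_0\subseteq\dots\subseteq V_{k-1}=V
\]
be a filtration by subbundles. For every sufficiently large $m$ there is a $\Cp$-local system $L$ on $X$ with
\[
L\otimes_{\Cp}\Ov\cong(\gr V)^{\oplus m}.
\]
Given $\varepsilon>0$, one can choose $L$ and a basis of $L|_S$ such that all values of the transition matrix on $S\times_XS$ have norm at most $1+\varepsilon$.
\end{theorem}
\begin{proof}
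Let $N=bl^j$ be the rank of $V$. Repeating a step of the filtration increases $k$ by one, and $\mu(k)$ and $\mu(k+1)$ are coprime. So we may assume $k\ge2$, and by taking direct sums it suffices to treat the case where $m>2N$ and $\mu(k)$ divides $m$. Let $q$, $w_n$, $g_n$ and $\Xi_{n,i}$ be as in Proposition \ref{prop:factor}. We carry out a construction for each large $n$, with $\delta=p^{-n}$, and show that it succeeds once $n$ is large enough.

\smallskip
\emph{Step 1: A lift of $V$.} Let $B^{(n)}=B\otimes_{\Q_p}\Q_p(p^{q\delta})\subseteq\BB$. The minimal polynomial of $p^{q\delta}$ is $x^{p^n/q}-p$, so $\theta$ induces an isomorphism $B^{(n)}/g_n=B/\xi=\Ov$. Let $\Lambda_n\subseteq(B^{(n)})^l$ be the preimage of $U$. By Lemma \ref{lem:basis} there is $h\in\GL_l(W(A^{\flat+}))$ such that over $S$ the columns of
\[
h\cdot\diag(1,\dots,1,\xi,\dots,\xi)\qquad\text{and}\qquad h\cdot\diag(1,\dots,1,g_n,\dots,g_n)
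\]
are bases of $\Lambda$ and of $\Lambda_n$. Since $\theta(\xi/g_n)=(p^n/q)\,p^{1-q\delta}$ is a non-zero constant, the inclusion $\Lambda\subseteq\Lambda_n$ induces an isomorphism $H_U\cong\Lambda_n/g_n\Lambda_n$. Therefore the locally free $B^{(n)}$-module
\[
\cM=(\Lambda_n^{\otimes j})^{\oplus b}\subseteq(B^{(n)})^N
\]
satisfies $\cM/g_n\cM\cong V$. Let $\cM_i\subseteq\cM$ be the preimage of $V_i$, so that $\cM_{-1}=g_n\cM$.

Over $S$, the module $\cM$ has a basis of the form $h_1\diag(g_n^{a_1},\dots,g_n^{a_N})$, where $h_1\in\GL_N(W(A^{\flat+}))$ and the integers $a_c\ge0$ do not depend on $n$. By Lemma \ref{lem:basis} there is $h_{2,n}\in\GL_N(W(A^{\flat+}))$ such that the columns $v_1,\dots,v_N$ of
\[
h_1\diag(g_n^{a_1},\dots,g_n^{a_N})\,h_{2,n}
\]
form a basis adapted to the filtration. That is, $\cM_i$ is generated by $g_n\cM$ and the $v_c$ with $i_c\le i$, for integers $0\le i_c\le k-1$ which depend only on the ranks of the $V_i$.

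\smallskip
\emph{Step 2: The modification.} Put $\Pi_i=\Xi_{n,1}\cdots\Xi_{n,i}$ and $\Pi_0=1$. Then
\begin{equation}\label{eq:chain}
g_n\BB^m\subseteq\Pi_k\BB^m\subseteq\dots\subseteq\Pi_1\BB^m\subseteq\BB^m .
\end{equation}
Inside $\BB^{Nm}=(B^{(n)})^N\otimes_{B^{(n)}}\BB^m$, let $\cL$ be the subsheaf of $\BB$-modules generated by the sections
\[
x\otimes\Pi_iy,\qquad x\in\cM_i,\quad y\in\BB^m,\quad0\le i\le k-1 .
\]
This sheaf is defined on $X$. By \eqref{eq:chain}, its restriction to $S$ is the sum of the $v_c\otimes\Pi_{i_c}\BB^m$. So it is generated by the columns of
\[
M_n=\Big(\big(h_1\diag(g_n^{a_1},\dots,g_n^{a_N})\,h_{2,n}\big)\otimes1_m\Big)\cdot\diag(\Pi_{i_1},\dots,\Pi_{i_N}).
\]
These columns form a basis, because $\det M_n$ divides a power of $\xi$.

\smallskip
\emph{Step 3: The fiber.} Consider the $B^{(n)}$-linear map
\[
\cM_i^{\oplus m}\longrightarrow\cL\otimes_{\BB,\theta}\Ov,\qquad(x_1,\dots,x_m)\longmapsto\sum_sx_s\otimes\Pi_i\mathbf e_s ,
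\]
where $(\mathbf e_s)$ is the standard basis of $\BB^m$. We claim that it vanishes on $\cM_{i-1}^{\oplus m}$. If $i\ge1$ and $x\in\cM_{i-1}$, then
\[
x\otimes\Pi_iy=x\otimes\Pi_{i-1}(\Xi_{n,i}y)\in I\cL,
\]
since $\Xi_{n,i}$ has entries in $I$. If $i=0$ and $x=g_nx'$ with $x'\in\cM=\cM_{k-1}$, write $g_ny=\Pi_ky'$. Then
\[
x\otimes y=x'\otimes\Pi_{k-1}(\Xi_{n,k}y')\in I\cL .
\]
As $\theta(I)=0$, the claim follows. Summing over $i$ gives a map of $\Ov$-modules $(\gr V)^{\oplus m}\to\cL\otimes_{\BB,\theta}\Ov$ on $X$. Over $S$ it sends a basis to a basis, by Step 2. Hence it is an isomorphism.

\smallskip
\emph{Step 4: The gluing matrix.} Let $Z$ be the affinoid over $F$ which parametrizes pairs $(X_1,X_2)$ of $N\times N$ matrices with entries of absolute value at most one and determinants of absolute value one. It has dimension $2N^2<Nm$. Apply Proposition \ref{prop:generic} to
\[
M=\big(X_1\diag(w^{qa_1},\dots,w^{qa_N})\,X_2\diag(w^{i_1},\dots,w^{i_N})\big)\otimes1_m .
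\]
We obtain $\Phi'$, $\tilde Z$ and $P$, none of which depends on $n$.

Reduce $h_1$ and $h_{2,n}$ modulo $p$ and raise all entries to the power $p^n$. The resulting pair of matrices in $\GL_N(A^{\flat+})$ defines a map $S^\flat\to Z^{\mathrm{perf}}$ over $F$. Since pro-\'etale covers of $S^\flat$ split, it lifts to $\tilde Z$. Let $M'_n$ and $P'_n$ be the pullbacks of $M$ and $P$ along such a lift. Pullback does not increase norms. Hence the sequences
\[
M'_n,\qquad(P'_n)^{\pm1},\qquad\iota(M'_n)^{-1},\qquad\varphi(M'_n)^{-1}
\]
are bounded, and $\varphi(M'_nP'_n)=\Phi'\iota(M'_nP'_n)$.

The map $\tau_n$ sends the pullbacks of $X_1$ and $X_2$ to matrices congruent to $h_1$ and $h_{2,n}$ modulo $pW(A^{\flat+})$. Also $\tau_n(w)\approx w_n$, $g_n\approx w_n^q$ and $\Pi_i\approx w_n^i\cdot1$. By Lemma \ref{lem:tau}(i) we conclude that
\[
M_n\approx\tau_n(M'_n).
\]
Put $P_n=\tau_n(P'_n)$ and $\Phi_n=\tau_n(\Phi')$. By Lemma \ref{lem:tau}, for large $n$ the matrices $P_n$, $\iota(M_n)$ and $\varphi(M_n)$ are invertible, $\Phi_n$ lies in $\GL_{Nm}(\BB_0(\Spa\Cp))$, and
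\[
G_n:=\varphi(M_nP_n)^{-1}\,\Phi_n\,\iota(M_nP_n)\approx1 .
\]
So for large $n$, Lemma \ref{lem:perturb} provides $P''_n$ with $\|P''_n-1\|<1$ and $\varphi(P''_n)=G_n\iota(P''_n)$. Then $Q_n=M_nP_nP''_n$ is a basis of $\cL|_S$ with $\varphi(Q_n)=\Phi_n\iota(Q_n)$. Lemma \ref{lem:locsys} and Step 3 now give the local system $L$.

Its transition matrix is $\mathrm{pr}_1^*\iota(Q_n)^{-1}\cdot\mathrm{pr}_2^*\iota(Q_n)$. Its values have norm at most $\|\iota(Q_n)^{-1}\|_0\,\|\iota(Q_n)\|_0$, and by Lemma \ref{lem:tau} this quantity has $\limsup$ at most one. This proves the last assertion.
\end{proof}

\section{Vector Bundles on Projective Varieties}

In this section $X$ is a projective variety over $\Cp$. We show that the bundles of interest occur in filtrations as in Theorem \ref{thm:graded}, and draw the consequences.

If $X$ is smooth, we fix a lift of $X$ to $B_{\mathrm{dR}}^+/\xi^2$ and an exponential, and we trivialize Tate twists. By \cite[Theorem 1.1]{He2} these choices give an exact tensor equivalence between $v$-bundles and Higgs bundles, which sends a vector bundle $E$ to $(E,0)$. The Higgs field is induced by the canonical Higgs field of the $v$-bundle, that is, by the derivative of the Galois action on toric covers. In particular, for an extension of $\Ov$ by a vector bundle $E$, the Higgs field is, up to sign, the image of the extension class under the Hodge--Tate map $H^1(X_v,E)\to H^0(X,E\otimes\Omega^1_X)$. We call a $v$-bundle \emph{nilpotent} if its Higgs field is.

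\begin{lemma}\label{lem:subquotient}
Choose an embedding $X\subseteq\PP^{l-1}$ and let $U=\cO(-1)\subseteq\Ov^l$.
\begin{enumerate}[(i)]
\item Every vector bundle on $X$ is a graded piece of a filtration of a trivial vector bundle.
\item If $X$ is smooth, every nilpotent $v$-bundle is a graded piece of a filtration of some $(H_U^{\otimes j})^{\oplus b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For large $a$ the bundle $E^\vee(a)$ is globally generated. So $E$ is a subbundle of a sum of copies of $\cO(a)$, and this sum is a quotient of a trivial bundle.

(ii) Let $\cT=\mathcal Hom(U,\Ov^l/U)$ be the restriction to $X$ of the tangent bundle of $\PP^{l-1}$. The splittings of the extension
\[
0\to\cT\to H_U\otimes U^{-1}\to\Ov\to0
\]
correspond to the lifts of $U$ to a line in $(B/\xi^2)^l$. So they form the pullback to $X$ of the Higgs--Tate torsor of $\PP^{l-1}$. The Hodge--Tate class of that torsor is the identity of the tangent bundle \cite[Proposition 2.15]{He2}. Hence the Higgs bundle $H'$ attached to $H_U\otimes U^{-1}$ is an extension of $(\cO_X,0)$ by $(\cT,0)$ in which, up to a fixed non-zero constant, a vector field $\partial$ on $X$ sends a local lift $v$ of $1$ to $\partial\in\cT$.

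This action of the tangent bundle $\cT_X$ extends to $\cT$ by the same formula. Since we are in characteristic zero, $\Sym^jH'$ is locally free of rank one over $\Sym\cT/\Sym^{>j}\cT$, with generator $v^j$.

Now let $(E,\vartheta)$ be a nilpotent Higgs bundle, killed by $\Sym^{>j}\cT_X$. Locally the inclusion $\cT_X\subseteq\cT$ has a retraction, which makes $E$ a module over $\Sym\cT/\Sym^{>j}\cT$. Hence every local section of $E$ is locally the image of $v^j$ under a morphism of Higgs bundles $\Sym^jH'\to E$. The sheaf of such morphisms is coherent, so it is a quotient of a vector bundle $E'$, and evaluation gives a surjection $\Sym^jH'\otimes(E',0)\to(E,\vartheta)$. The $v$-bundle attached to $(E,\vartheta)$ is therefore a quotient of $H_U^{\otimes j}\otimes(U^{-j}\otimes E')$. Apply (i) to $U^{-j}\otimes E'$.
\end{proof}

\begin{theorem}\label{thm:summand}
Every vector bundle on $X$ is a direct summand of a flat vector bundle. If $X$ is smooth, every nilpotent $v$-bundle is a direct summand of a flat nilpotent $v$-bundle.
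\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:subquotient} with Theorem \ref{thm:graded}. In the second case all graded pieces are nilpotent, because $H_U$ is.
\end{proof}

\begin{corollary}
On an abelian variety over $\Cp$, every $v$-bundle is a direct summand of a flat one.
\end{corollary}
\begin{proof}
A Higgs field is a tuple of commuting endomorphisms. Taking generalized eigenspaces, every Higgs bundle is a sum of nilpotent ones twisted by Higgs line bundles $(\cO_X,\omega)$. The latter are flat by \cite[Theorem 1.1]{He1}.
\end{proof}

\begin{theorem}\label{thm:K0}
\begin{enumerate}[(i)]
\item If two vector bundles $E,E'$ have the same class in $K_0(X)$, then $E\oplus G\cong E'\oplus G'$ for some flat vector bundles $G,G'$.
\item If $X$ is smooth, a nilpotent $v$-bundle with associated Higgs bundle $(E,\vartheta)$ is stably equivalent to $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
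Let $\mathcal C$ be the exact category of vector bundles in case (i), and of nilpotent $v$-bundles in case (ii). Let $K^\oplus$ be the group completion of the monoid of its isomorphism classes under direct sum, and let $J\subseteq K^\oplus$ be generated by the flat objects. For each filtration in $\mathcal C$ as in Theorem \ref{thm:graded}, both $m[\gr V]$ and $(m+1)[\gr V]$ lie in $J$ for large $m$. Thus $[\gr V]\in J$.

Let $0\to E_1\to E_2\to E_3\to0$ be exact in $\mathcal C$. By Lemma \ref{lem:subquotient}, $E_2$ is a graded piece of such a filtration. Refine the filtration by $E_1$ and subtract the two graded classes. This gives $[E_2]-[E_1]-[E_3]\in J$, so the projection $K^\oplus\to K^\oplus/J$ factors through $K_0(\mathcal C)$. If $E,E'$ have the same class in $K_0(\mathcal C)$, it follows that
\[
E\oplus G\oplus E''\cong E'\oplus G'\oplus E''
\]
with $G,G'\in\mathcal C$ flat and $E''\in\mathcal C$. By Theorem \ref{thm:summand} we may enlarge $E''$ so that it is flat too. This proves (i).

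For (ii) it remains to see that $(E,\vartheta)$ and $(E,0)$ have the same class in $K_0(\mathcal C)$. Every coherent nilpotent Higgs sheaf is a quotient of a nilpotent Higgs bundle of the form $\cO(-a)^{b}\otimes\Sym\cT_X/\Sym^{>j}\cT_X$. Since $X$ is smooth, it has a finite resolution by nilpotent Higgs bundles. By the resolution theorem, $K_0(\mathcal C)$ is the Grothendieck group of coherent nilpotent Higgs sheaves. There the claim follows by filtering $E$ by Higgs subsheaves on whose graded pieces $\vartheta$ vanishes.
\end{proof}

\section{Application: Curves and Flag Varieties}

To turn Theorem \ref{thm:K0} into a criterion we need a necessary condition for flatness. Fix a prime $\ell\ne p$. A $v$-bundle $V$ of rank $r$ is a map to the classifying stack of $\GL_r^\diamond$. By Huber's comparison theorem \cite{Hu}, the cohomology of the nerve of $\GL_r^\diamond$ with coefficients in $\Z/\ell^n$ is the algebraic one. Pulling back the universal classes defines
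\[
c_i(V)\in H^{2i}(X,\Z_\ell(i))=\varprojlim_nH^{2i}(X,\Z/\ell^n(i)).
\]
These classes satisfy the Whitney formula for direct sums and are the usual Chern classes when $V$ is a vector bundle. The next result adapts Grothendieck's argument with Galois weights for the Chern classes of flat bundles \cite{Gr}.

\begin{proposition}\label{prop:chern}
The Chern classes $c_i$, $i\ge1$, of a flat $v$-bundle on a projective variety $X$ over $\Cp$ are torsion.
\end{proposition}
\begin{proof}
Trivialize the local system on an affinoid perfectoid cover of $X$, with \v Cech nerve $S_\bullet$. Put $\Sigma_\bullet=\pi_0(S_\bullet)$. The transition functions define a continuous simplicial map $f\colon\Sigma_\bullet\to\GL_r(\Cp)^\bullet$, and the cocycle of the $v$-bundle factors as
\[
S_\bullet\to\Sigma_\bullet\times\Spd\Cp\xrightarrow{\ f\ }(\GL_r^\diamond)^\bullet .
\]
It suffices to show that $f^*c_i\in\varprojlim_nH^{2i}(\Sigma_\bullet,\Z/\ell^n)(i)$ is torsion. The universal class is defined over $\Q_p$. So for $\sigma\in\mathrm{Gal}(\overline\Q_p/\Q_p)$ we have $(\sigma\circ f)^*c_i=\chi(\sigma)^if^*c_i$, where $\chi$ is the $\ell$-adic cyclotomic character. As $\chi$ has infinite image on every open subgroup, it is enough to prove that $(\sigma\circ f)^*c_i=f^*c_i$ for $\sigma$ near the identity.

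Cohomology in degree $2i$ depends only on the simplicial degrees $s\le2i+1$ and the face maps. For such $s$, let $\mathcal U_s\subseteq\Sigma_s\times(\GL_r^\diamond)^s$ be the family of closed polydiscs of radius $\varepsilon_s$ around the points $f(y)$, $y\in\Sigma_s$. By compactness of $\Sigma_s$, the radii can be chosen successively so small that these discs lie in $\GL_r^s$ and that all face maps send $\mathcal U_s$ into $\mathcal U_{s-1}$. Each $\mathcal U_s$ is a finite disjoint union of products of a profinite set and a polydisc. Polydiscs are acyclic for $\Z/\ell^n$, so the projection $\mathcal U_\bullet\to\Sigma_\bullet\times\Spd\Cp$ induces an isomorphism on cohomology. For $\sigma$ near the identity, $\sigma\circ f$ is uniformly close to $f$, and both graphs are sections of this projection. They therefore induce the same map on cohomology.
\end{proof}

\begin{theorem}\label{thm:criterion}
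Let $X$ be a smooth projective variety over $\Cp$.
\begin{enumerate}[(i)]
\item If $X$ is a curve, a nilpotent $v$-bundle is stably flat if and only if it has degree zero.
\item If the Chern character $K_0(X)\to\bigoplus_iH^{2i}(X,\Q_\ell(i))$ is injective, a nilpotent $v$-bundle is stably flat if and only if its rational Chern classes vanish.
\item If $X$ is a flag variety or a toric variety, the criterion in (ii) holds for all $v$-bundles.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:chern}, stably equivalent $v$-bundles have the same rational Chern classes. This gives necessity. By Theorem \ref{thm:K0}(ii) it also reduces sufficiency to the case of a vector bundle $E$, say of rank $r$.

On a curve, $E$ and $\det E\oplus\cO_X^{r-1}$ have the same class in $K_0(X)$, and line bundles of degree zero are flat (\cite{DW1}, \cite[Theorem 1.1]{He1}). In case (ii), $E$ and $\cO_X^r$ have the same class. In both cases we conclude by Theorem \ref{thm:K0}(i).

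The varieties in (iii) have a cell decomposition, so the Chern character is injective. They are rational, so they have no non-zero symmetric differentials, and all Higgs fields on them are nilpotent.
\end{proof}

Finally we show that the infinite degree of the coefficient field is essential.

\begin{proposition}\label{prop:finite}
Let $X$ be a smooth projective curve over $\Cp$, let $K\subseteq\Cp$ be a finite extension of $\Q_p$, and let $L$ be a $K$-local system on $X$. Then every vector bundle which is a direct summand of $L\otimes_K\Ov$ has degree zero.
\end{proposition}
\begin{proof}
Since $K$ is \'etale over $\Q_p$, the map $K\to\Ov$ lifts to $B/\xi^2$. So $L\otimes_K\Ov$ lifts to a locally free $B/\xi^2$-module. The obstruction to lifting a $v$-bundle $V$ lies in $H^2(X_v,\mathcal End(V)(1))$, and for a direct sum it is block diagonal, with the obstructions of the summands as blocks. Hence every summand $E$ lifts, and so does $\det E$.

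The Teichm\"uller map gives a morphism from the extension $\Z_p(1)\to\Ov^{\flat\times}\to\Ov^\times$ to the extension $\Ov(1)\to(B/\xi^2)^\times\to\Ov^\times$. So the obstruction to lifting $\det E$ is the image of its $p$-adic Chern class under $H^2(X,\Z_p(1))\to H^2(X_v,\Ov(1))$. This map is injective by the primitive comparison theorem \cite[Theorem 5.1]{Sc}. Therefore $\deg E=0$.
\end{proof}

\end{document}
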